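\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ddim}{\operatorname{\mathbf{dim}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathbf d}
\newcommand{\M}{\mathcal M}

\begin{document}
\title{Moduli spaces of special biserial algebras via determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 14D20}
\keywords{band representations, determinantal semi-invariants, moduli spaces,
special biserial algebras, tame algebras}

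\begin{abstract}
We give a short proof of the theorem of Carroll, Chindris, Kinser and Weyman
that every irreducible component of a moduli space of semistable representations
of a special biserial algebra is a product of projective spaces. Forming direct
sums of band representations maps such a product onto the component, and
determinants of matrix pencils provide the inverse. No normality result is
needed. The argument extends to all tame algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $K$ of characteristic zero. An algebra
is a finite-dimensional bound quiver algebra $A=KQ/I$, representations are
finite-dimensional, and varieties are reduced but may be reducible.

To a dimension vector $\dd$ and a weight $\theta$, King \cite{King} attaches a
projective variety $\M(A,\dd)^{ss}_\theta$ which classifies $\theta$-semistable
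representations up to S-equivalence. For tame algebras, these varieties are
expected to be built from products of projective spaces \cite[Section 7]{CC}.
Our purpose is to give an elementary proof of the following result of Carroll,
Chindris, Kinser and Weyman.

\begin{theorem}[{\cite[Theorem 1]{CCKW}}]\label{main-thm}
If $A$ is special biserial, then for all $\dd$ and $\theta$, each irreducible
component of $\M(A,\dd)^{ss}_\theta$ is isomorphic to a product of projective
spaces.
\end{theorem}

The proof in \cite{CCKW} starts from the decomposition theorem of Chindris and
Kinser \cite{CK}, which gives a finite birational morphism from a product of
symmetric powers of rational curves onto the component. It then establishes
normality, by means of complete gentle algebras, a dimension estimate for
varieties of circular complexes, and theorems of Lusztig and Faltings on affine
Schubert varieties. Gilbert's later results on clannish algebras \cite{Gil1} and
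on strongly simply connected algebras of polynomial growth \cite{Gil2} also go
through normality.

We write down an inverse morphism instead. The model is the Kronecker quiver,
where a semistable pair $(B,C)$ of square matrices is determined up to
S-equivalence by the polynomial $\det(B-tC)$, taken up to a scalar. Over a special
biserial algebra, each family $M(\lambda)$ of stable band representations gives a
similar polynomial $c(t,N)$, which vanishes at $\lambda$ exactly when
$\Hom_A(M(\lambda),N)\neq0$. A semistable $N$ has only finitely many stable
factors, so $c(t,N)$ is never the zero polynomial. Its coefficients therefore
define a morphism on the whole moduli space, including the points where bands
degenerate. Besides basic algebraic geometry, the proof uses only King's
construction and the list of indecomposable representations. It uses no result of
\cite{CCKW} or \cite{CK}.

In Section \ref{tame-sec}, which is not needed for Theorem \ref{main-thm}, we
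replace the calculation with bands by Crawley-Boevey's theorem on
Auslander--Reiten translation and obtain more.

\begin{theorem}\label{tame-thm}
The conclusion of Theorem \ref{main-thm} holds for every tame algebra.
\end{theorem}

To our knowledge this is new. The conjecture of \cite[Section 7]{CC}, restated in
\cite[Conjecture 1.1]{Gil2}, concerns the image in the moduli space of any
irreducible component of the semistable locus. Theorem \ref{tame-thm} proves it
for those images which are components of the moduli space; we make no claim about
the others.

Our two morphisms both have precedents. The direct sum morphism is the one
studied in \cite{CK}. The determinants are Schofield's semi-invariants
\cite{Sch}, formed from projective presentations. The closest earlier use of them
is due to Carroll and Chindris \cite[Theorem 2]{CC}. For regular components over
acyclic gentle algebras, they show that ratios of the semi-invariants attached to
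bands give a transcendence basis of the field of rational invariants, in analogy
with Ringel's result for tame quivers \cite{Rin}. Determinantal semi-invariants
also underlie Bobi\'nski's proof of Theorem \ref{tame-thm} for tame quasitilted
algebras \cite{Bob}. What we add is the observation that stability makes these
birational coordinates regular everywhere, so that they invert the direct sum
morphism.

\section{Background on moduli spaces}\label{background-sec}
We identify representations with left $A$-modules and compose paths from right to
left. Thus $\Hom_A(Ae_x,N)=N(x)$ for a vertex $x$ with idempotent $e_x$. The
representations of dimension vector $\dd$, with chosen bases, form an affine
variety $\rep(A,\dd)$ on which $\GL(\dd)=\prod_x\GL(\dd(x),K)$ acts by change of
basis.

Fix a weight $\theta\in\ZZ^{Q_0}$ for the rest of the paper, and write $\M(\dd)$
for $\M(A,\dd)^{ss}_\theta$. A representation $N$ is \emph{semistable} if
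$\theta(\ddim N)=0$ and $\theta(\ddim N')\leq0$ for every subrepresentation $N'$.
It is \emph{stable} if moreover $N\neq0$ and the inequality is strict for
$N'\neq0,N$. We use the following facts from \cite{King}.

\begin{enumerate}
\item[(K1)] The semistable representations form an abelian category in which
every object has finite length, and its simple objects are the stable
representations. We call the composition factors in this category \emph{stable
factors}. In particular, if $N$ is semistable and $M$ is stable but not a stable
factor of $N$, then $\Hom_A(M,N)=0=\Hom_A(N,M)$.

\item[(K2)] The stable and semistable loci are open in $\rep(A,\dd)$. The variety
$\M(\dd)$ is projective, and there is a good quotient
$\pi\colon\rep(A,\dd)^{ss}\to\M(\dd)$ for the action of $\GL(\dd)$. Two
representations have the same image if and only if they have the same stable
factors, counted with multiplicity.
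\end{enumerate}

Every morphism on $\rep(A,\dd)^{ss}$ which is constant on orbits factors through
$\pi$. Since a product of good quotients is a good quotient, direct sum induces a
morphism
\begin{equation}\label{eq:sum}
\M(\dd')\times\M(\dd'')\longrightarrow\M(\dd'+\dd'').
\end{equation}

\section{Band representations of special biserial algebras}\label{band-sec}
\subsection{Definitions}
In this section $A=KQ/I$ is \emph{special biserial}, which means that:
\begin{enumerate}
\item[(SB1)] at most two arrows start, and at most two end, at any vertex;
\item[(SB2)] for each arrow $a$, at most one arrow $a'$ has $a'a\notin I$, and at
most one arrow $a''$ has $aa''\notin I$.
\end{enumerate}
A \emph{band} is a certain kind of closed walk in $Q$. All we need from the
definition is that a band $b$ has the shape
\[
x_0\xrightarrow{\ p_0\ }y_0\xleftarrow{\ q_0\ }x_1\xrightarrow{\ p_1\ }\cdots
\xrightarrow{\ p_{r-1}\ }y_{r-1}\xleftarrow{\ q_{r-1}\ }x_0,
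\]
with indices in $\ZZ/r\ZZ$. Here the $p_k,q_k$ are paths of positive length not
in $I$, the paths $p_k$ and $q_{k-1}$ begin with different arrows, and $p_k$ and
$q_k$ end with different arrows.

For $\lambda\in K^*$, the representation $M_b(\lambda)$ of $A$ has one basis
vector for each position on this closed walk. Each occurrence of an arrow in the
walk sends the vector at its tail to the vector at its head, with an extra factor
$\lambda$ for the first arrow of $p_0$. All other actions of arrows on basis
vectors are zero.

Choose one band from each class under rotation and inversion. We need the
following part of the classification of indecomposable representations
\cite{WW,BR}.
\begin{enumerate}
\item[(B)] The $M_b(\lambda)$ are pairwise non-isomorphic. In each dimension they
come from finitely many bands, and they include all but finitely many isomorphism
classes of representations with endomorphism ring $K$.
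\end{enumerate}
Indeed, the remaining indecomposables are the string representations and some
projectives, which are finite in number in each dimension, and the band
representations in which $\lambda$ is replaced by a Jordan block of size at least
two, which have nonzero nilpotent endomorphisms.

\subsection{Presentations and stable families}
Let $v_k$ be the generator of the $k$th summand of $\bigoplus_kAe_{x_k}$. Define
\[
\phi_b(t)\colon\bigoplus_kAe_{y_k}\longrightarrow\bigoplus_kAe_{x_k}
\]
by sending the $0$th generator to $p_0v_0-t\,q_0v_1$, and the $k$th generator to
$p_kv_k-q_kv_{k+1}$ for $k\neq0$.

\begin{lemma}\label{band-lemma}
Let $b$ be a band and $\lambda\in K^*$.
\begin{enumerate}
\item[(a)] $\Coker\phi_b(\lambda)\simeq M_b(\lambda)$.
\item[(b)] If $\Hom_A(M_b(\lambda),N)=0=\Hom_A(N,M_b(\lambda))$, then
$\sum_k\dim N(x_k)=\sum_k\dim N(y_k)$.
\end{enumerate}
\end{lemma}

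\begin{proof}
(a) Sending $v_k$ to the basis vector at the position $x_k$ maps the cokernel
onto $M_b(\lambda)$. Let $W$ be the span in the cokernel of the vectors $uv_k$,
where $u$ is an initial subpath, possibly trivial, of $p_k$ or $q_{k-1}$. Since
$p_kv_k$ and $q_kv_{k+1}$ are nonzero multiples of each other, one vector for
each position suffices to span $W$, and so $\dim W\leq\dim M_b(\lambda)$. It
remains to show that $W$ is the whole cokernel, that is, $auv_k\in W$ for every
arrow $a$ starting at the end of $u$.

If $u$ is trivial, then $a$ is the first arrow of $p_k$ or $q_{k-1}$ by (SB1). If
$u$ is nontrivial and proper, then by (SB2) either $a$ is the next arrow of the
path or $au\in I$. If $u$ is the whole path, then $uv_k$ is a multiple of both
$p_jv_j$ and $q_jv_{j+1}$ for some $j$. The paths $p_j$ and $q_j$ end with
different arrows, so $ap_j\in I$ or $aq_j\in I$ by (SB2), and $auv_k=0$.

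(b) By (a), $\Hom_A(M_b(\lambda),N)$ is the kernel of a linear map
$\bigoplus_kN(x_k)\to\bigoplus_kN(y_k)$, which gives the inequality $\leq$. The
vector space dual $M_b(\lambda)^*$ is a band representation of the special
biserial algebra $A^{\mathrm{op}}$. Its band is $b$ with all arrows reversed, so
the $x_k$ and the $y_k$ exchange roles. As
$\Hom_{A^{\mathrm{op}}}(M_b(\lambda)^*,N^*)=0$, the same argument gives $\geq$.
\end{proof}

The next statement collects everything about $A$ that the main proof will use.

\begin{prop}\label{family-prop}
For each $n$ there are a cofinite subset $U\subseteq K$ and finitely many
morphisms $M_i\colon U\to\rep(A,\dd_i)$, $1\leq i\leq l$, with the following
properties.
\begin{enumerate}
\item[(a)] The $M_i(\lambda)$ are stable, and are non-isomorphic for distinct
pairs $(i,\lambda)$. They include all but finitely many isomorphism classes of
stable representations of dimension at most $n$.
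\item[(b)] There are projective representations $P_i',P_i$ and homomorphisms
$\phi_i(t)\colon P_i'\to P_i$, depending polynomially on $t$, such that
$\Coker\phi_i(\lambda)\simeq M_i(\lambda)$ for all $\lambda\in U$.
\item[(c)] $\dim\Hom_A(P_i,N)=\dim\Hom_A(P_i',N)$ for every semistable $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M_1,\ldots,M_l$ be the families $M_b$ of dimension at most $n$ which have a
stable member. Stability is open, so all $M_i(\lambda)$ are stable for $\lambda$
in some cofinite $U\subseteq K^*$. Stable representations have endomorphism ring
$K$, so (a) follows from (B). Part (b) is Lemma \ref{band-lemma}(a). Given a
semistable $N$, choose $\lambda\in U$ such that $M_i(\lambda)$ is not one of its
finitely many stable factors. Then (K1) and Lemma \ref{band-lemma}(b) give (c).
\end{proof}

\section{Determinants and proof of the main result}\label{proof-sec}
We regard $\PP^m$ as the space of nonzero polynomials $f\in K[t]$ of degree at
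most $m$ up to scalars, and write $[f]$ for the class of $f$. We embed $K$ in
$\PP^1$ by $\mu\mapsto[t-\mu]$. Recall that multiplication of polynomials
$(\PP^1)^m\to\PP^m$ is the quotient by the symmetric group $S_m$.

\subsection{The polynomials attached to a semistable representation}
Fix $\dd$, and apply Proposition \ref{family-prop} with $n=\sum_x\dd(x)$. Write
$P_i$ and $P_i'$ as direct sums of modules $Ae_x$. For semistable $N$, the map
$\Hom_A(\phi_i(t),N)$ is then a matrix whose entries are polynomial in $t$ and in
the entries of $N$. It is square by part (c), so we may set
\[
c_i(t,N):=\det\Hom_A(\phi_i(t),N)\in K[t],
\]
an empty determinant being $1$. A change of basis in $N$ multiplies $c_i(t,N)$ by
a nonzero constant, and $c_i(t,N\oplus N')=\pm c_i(t,N)\,c_i(t,N')$. By part (b),
for $\lambda\in U$ we have
\begin{equation}\label{eq:zeros}
c_i(\lambda,N)=0\quad\Longleftrightarrow\quad\Hom_A(M_i(\lambda),N)\neq0.
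\end{equation}
By part (a) and (K1), this happens for only finitely many $\lambda$. Hence
$c_i(t,N)\neq0$ for \emph{every} semistable $N$. If $D$ bounds the degrees of
these polynomials on $\rep(A,\dd)^{ss}$, then $N\mapsto[c_i(t,N)]$ is a morphism
to $\PP^D$ which is constant on orbits. We obtain a morphism
\[
\Phi\colon\M(\dd)\longrightarrow(\PP^D)^l,\qquad
\pi(N)\longmapsto\big([c_1(t,N)],\ldots,[c_l(t,N)]\big).
\]

\begin{lemma}\label{factor-lemma}
There are nonzero polynomials $u_{ij}\in K[t]$ and integers $\varepsilon_i\geq1$
such that, for all $\mu\in U$,
\[
[c_i(t,M_j(\mu))]=
\begin{cases}
[u_{ii}(t)\,(t-\mu)^{\varepsilon_i}]&\text{if }i=j,\\
[u_{ij}(t)]&\text{if }i\neq j.
\end{cases}
\]
\end{lemma}

\begin{proof}
Multiplying $c_i(t,M_j(s))$ by a polynomial in $s$ without zeros in $U$, we get a
polynomial $h\in K[t,s]$. By \eqref{eq:zeros} and (K1), its zero set in
$U\times U$ is the diagonal if $i=j$, and is empty otherwise. The complement of
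$U\times U$ in $K^2$ consists of the finitely many lines $t=\alpha$ and
$s=\alpha$ with $\alpha\notin U$. So every irreducible factor of $h$ is, up to a
scalar, one of the corresponding $t-\alpha$ or $s-\alpha$, or else $t-s$. The
last occurs if and only if $i=j$. Now put $s=\mu$.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem \ref{main-thm}]
Let $Y$ be an irreducible component of $\M(\dd)$. We first map a product of
projective spaces onto $Y$. By (K2) and Proposition \ref{family-prop}(a), each
point of $\M(\dd)$ is the image of a representation
\[
N_\mu=R\oplus\bigoplus_{j=1}^l\bigoplus_{k=1}^{m_j}M_j(\mu_{jk}),
\qquad\mu=(\mu_{jk})\in\prod_{j=1}^lU^{m_j},
\]
where $m_j\geq0$ and $R$ is a direct sum of stable representations from the
finite list of exceptions. There are finitely many possibilities for
$(R,m_1,\ldots,m_l)$, and for each of them the points $\pi(N_\mu)$ form an
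irreducible set. Thus $Y$ is the closure of one of these sets. Fix the
corresponding $R$ and $m_j$.

As $\M(\dd_j)$ is projective, $\pi\circ M_j\colon U\to\M(\dd_j)$ extends to
$\PP^1$. Adding these extensions and the point $\pi(R)$ by means of
\eqref{eq:sum}, we extend $\mu\mapsto\pi(N_\mu)$ to a morphism
$\prod_j(\PP^1)^{m_j}\to\M(\dd)$. Its source is projective and irreducible, so
its image is $Y$. It is invariant under $\prod_jS_{m_j}$, and so induces a
surjective morphism
\[
\Psi\colon X:=\PP^{m_1}\times\cdots\times\PP^{m_l}\longrightarrow Y.
\]

Next we compute $\Phi\circ\Psi$. Put $w_i=c_i(t,R)\prod_ju_{ij}^{m_j}$, a nonzero
polynomial independent of $\mu$. Multiplicativity of $c_i$ and Lemma
\ref{factor-lemma} give
\[
[c_i(t,N_\mu)]=\Big[w_i\prod_{k=1}^{m_i}(t-\mu_{ik})^{\varepsilon_i}\Big].
\]
In particular $\deg w_i+m_i\varepsilon_i\leq D$, and $\Phi\circ\Psi$ agrees on a
dense subset of $X$, hence everywhere, with the morphism
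\[
\iota\colon X\longrightarrow(\PP^D)^l,\qquad
([f_1],\ldots,[f_l])\longmapsto
([w_1f_1^{\varepsilon_1}],\ldots,[w_lf_l^{\varepsilon_l}]).
\]

Each factor $[f]\mapsto[wf^\varepsilon]$ of $\iota$ is injective by unique
factorization. Its differential at $[f]$ sends $g$ modulo $Kf$ to
$\varepsilon wf^{\varepsilon-1}g$ modulo $Kwf^\varepsilon$, and is injective
because $\varepsilon\neq0$ in $K$. Since $X$ is projective, $\iota$ is a closed
embedding. Now $\Phi(Y)=\Phi(\Psi(X))=\iota(X)$, so
$\iota^{-1}\circ\Phi|_Y\colon Y\to X$ is a morphism which is left inverse to
$\Psi$. As $\Psi$ is surjective, it is also a right inverse. Therefore
$Y\simeq\PP^{m_1}\times\cdots\times\PP^{m_l}$.
\end{proof}

\section{Extension to tame algebras}\label{tame-sec}
Let $A$ now be any tame algebra, with Auslander--Reiten translation $\tau$. We
use two classical facts, valid for every dimension vector $\dd$.
\begin{enumerate}
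\item[(T1)] There are finitely many morphisms from cofinite subsets of $K$ to
$\rep(A,\dd)$, each sending distinct points to non-isomorphic indecomposables,
whose images meet all but finitely many isomorphism classes of indecomposables of
dimension vector $\dd$ (\cite{DS,CB91}; see also \cite[Section 2.2]{CC}).
\item[(T2)] Up to isomorphism, all but finitely many indecomposables $M$ of
dimension vector $\dd$ satisfy $\tau M\simeq M$ \cite[Theorem D]{CB88}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{tame-thm}]
Section \ref{proof-sec} used the hypothesis on $A$ only through Proposition
\ref{family-prop}, so it suffices to prove that proposition for tame $A$.

(a) Keep the families in (T1) of dimension at most $n$ which have a stable
member, and shrink their domains so that all members are stable. By (K2), each
family maps injectively into a moduli space, with image a cofinite subset of a
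closed irreducible curve. Keep only one family for each curve; this loses
finitely many isomorphism classes. Distinct curves meet in finitely many points,
so (a) holds on a suitable common domain $U$. By (T2), we may shrink $U$ so that
$\tau M_i(\lambda)\simeq M_i(\lambda)$ for all $i$ and all $\lambda\in U$.

(b) Let $L=K(t)$ and regard $M_i$ as a module over $A\otimes_KL$. This is a bound
quiver algebra over $L$, so its radical is $(\rad A)\otimes L$ and its finitely
generated projectives come from $A$ by extension of scalars. Take the beginning
of a minimal projective resolution,
\[
P_i''\otimes L\longrightarrow P_i'\otimes L\xrightarrow{\ \phi_i(t)\ }
P_i\otimes L\longrightarrow M_i\longrightarrow0,
\]
and rescale $\phi_i(t)$ to make it polynomial in $t$. After removing finitely
many points from $U$, the three maps are defined at each $\lambda\in U$ and have
the same ranks there as over $L$. The specialized sequence is then exact, which
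proves (b). Its first two maps still have images in the radicals, so
$\phi_i(\lambda)$ is a minimal projective presentation of $M_i(\lambda)$.

(c) We use the standard duality argument of Auslander and Reiten. By minimality,
$\tau M_i(\lambda)$ is the kernel of
$\nu\phi_i(\lambda)\colon\nu P_i'\to\nu P_i$, where $\nu$ is the Nakayama
functor. For projective $P$ there is a natural isomorphism
$\Hom_A(N,\nu P)\simeq\Hom_A(P,N)^*$. Hence the linear map
$\Hom_A(\phi_i(\lambda),N)$ has kernel $\Hom_A(M_i(\lambda),N)$, and its
transpose has kernel
\[
\Hom_A(N,\tau M_i(\lambda))\simeq\Hom_A(N,M_i(\lambda)).
\]
Given a semistable $N$, choose $\lambda\in U$ such that $M_i(\lambda)$ is not a
stable factor of $N$. Both kernels vanish by (K1), so the map is bijective and
(c) follows.
\end{proof}

\end{document}
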